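# On the Optimal Regularization of Direct Data-Driven LQR Design in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-driven solutions of the linear quadratic regulator (LQR) problem range from certainty equivalence to worst-case robust design, with regularized direct methods in between. Certainty equivalence is known to be optimal when the model error vanishes. We determine the optimal design when it does not, namely for systems with many states and a signal-to-noise ratio of order one. Performance is measured under the Gaussian posterior of the plant. We prove that stabilization has a sharp threshold, given by a convex program in the data matrices. Above the threshold, no data-driven method can produce a stabilizing linear time-invariant controller of any order, except with vanishing probability. Below it, a second convex program gives the least achievable cost and a controller attaining it, up to an arbitrarily small relative error. This program combines the certainty-equivalence and robustness regularizers without a tuning parameter. For isotropic Gaussian plants it reduces to the known mixed regularization, and the optimal regularization coefficient equals the optimal cost.

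## I. Introduction

This paper asks for the best LQR controller that can be computed from a given batch of noisy data. Existing designs treat the model error in one of three ways. *Certainty-equivalence* designs ignore it [1], [2]. *Robust* designs guard against every model in a confidence set [3], [4]. *Regularized* direct designs penalize the sensitivity of the closed loop to the data [5]–[7]. Dörfler, Tesi, and De Persis [6] showed that certainty equivalence is itself a regularized direct design. They also observed that mixing its regularizer with the robustness regularizer of [5] works very well, and they asked how regularizers should be chosen and combined.

The optimal design is known when the dimension is fixed and the sample size grows. In that limit certainty equivalence is locally minimax optimal [8], and domain randomization matches it [9]. The model error then vanishes, so these results do not cover the situations that motivate regularization.

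Much less is known for non-vanishing error. There are families of plants that are hard to stabilize from data [10], and there are Cramér–Rao bounds on average risk [11]. Bayesian arguments motivate particular regularizers; see [12] and the work reviewed in [11]. The cost averaged over a distribution of plants has been optimized through convex upper bounds [13] and gradient methods [14], [15], but the global guarantees we are aware of require a sufficiently concentrated distribution. To our knowledge, neither the exact limit of stabilization nor the optimal design has been determined in this regime.

In this paper we determine both, for a large state dimension and an amount of data proportional to it. With the data matrices $U_0,X_0,X_1$ and $W_0=\begin{bmatrix}U_0\\X_0\end{bmatrix}$ normalized to unit noise variance, the answer is the convex program

$$
\begin{aligned}
\underset{G\ \text{stable}}{\text{minimize}}\quad&\frac1{2\pi}\int_0^{2\pi}\frac{\|Q^{1/2}X_0G(e^{i\omega})\|_F^2+\|R^{1/2}U_0G(e^{i\omega})\|_F^2}{1-\|G(e^{i\omega})\|_F^2}\,d\omega\\
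\text{subject to}\quad&(X_0-\zeta X_1)G(\zeta)=I,\qquad (I-W_0^\dagger W_0)G=0,\\
&\max_\omega\|G(e^{i\omega})\|_F<1 .
\end{aligned}\tag{1}
$$

Its feasibility decides whether stabilization is possible, and its value is the least cost achievable on the true plant. The lower bounds hold for all designs, direct or indirect, that return a linear time-invariant (LTI) controller. For isotropic Gaussian plants we further show that the mixed regularization of [6] is optimal, and we identify its coefficient.

The closest precedent lies outside control. Ahmadian, Fumarola, and Miller [16, eqs. (2.7), (2.24)] studied a *given* matrix with a random perturbation. They derived diagrammatically a Frobenius-norm boundary for its spectrum and a power spectrum with the denominator in (1). Rigorous results on the outlying eigenvalues of such matrices are in [17]. Theorem IV.1 below is a rigorous feedback version of the formulas of [16]. The main contributions here are the optimal synthesis, the converse for arbitrary controllers, and the identification of the optimal regularizer. The proofs borrow the conditioning technique of [18] and the smoothing argument of [19].

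Section II formulates the problem, and Section III develops program (1). Section IV states the results and proves the main one. Section V discusses them, Section VI works out an example, and Section VII concludes. The remaining proofs are in the Appendix.

## II. Problem formulation: least-squares posterior & data-driven LQR

### A. Linear quadratic cost

Consider the system

$$x(k+1)=Ax(k)+Bu(k)+d(k),\qquad z(k)=Cw(k),\qquad w=\begin{bmatrix}u\\x\end{bmatrix},\tag{2}$$

with $x\in\mathbb R^n$, $u\in\mathbb R^m$, and $C=\operatorname{diag}(R^{1/2},Q^{1/2})\succ0$. The disturbances are independent $\mathcal N(0,I)$. A known nonsingular noise covariance reduces to this case by a change of state coordinates. We write $\Theta=[B\ \ A]$ and $p=n+m$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm.

A *controller* is a finite-dimensional causal LTI system from $x$ to $u$, of any order. Its transfer function is written $K(\zeta)$, where $\zeta$ is the unit delay. Its cost $J(K)$ is the squared $\mathcal H_2$-norm from $d$ to $z$ if the closed-loop state matrix is Schur, and $J(K)=\infty$ otherwise. In the stable case,

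$$J(K)=\big\langle\|C\Psi\|_F^2\big\rangle,\qquad \Psi(\zeta)=\begin{bmatrix}K(\zeta)\\I\end{bmatrix}\big(I-\zeta A-\zeta BK(\zeta)\big)^{-1}.\tag{3}$$

Here $\langle\cdot\rangle$ is the average over the unit circle. Maxima and inequalities for functions of $\zeta$ also refer to the unit circle unless stated otherwise.

### B. Data, least squares, and the posterior

The columns of $U_0,X_0,X_1$ are the recorded inputs, states, and successor states. They may come from one or several experiments. Inputs and initial states may depend on past observations and on independent randomization.

We place on $\Theta$ either a flat prior, or a Gaussian prior with mean $\Theta_0$ and independent rows of common precision matrix $\Lambda$. In the second case we append the columns $\Lambda^{1/2}$ to $W_0$ and $\Theta_0\Lambda^{1/2}$ to $X_1$, keeping the same notation. In both cases the posterior density is proportional to $\exp(-\frac12\|X_1-\Theta W_0\|_F^2)$. If $W_0$ has full row rank, completing the square gives

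$$\Theta=\hat\Theta+ZL,\qquad \hat\Theta=[\hat B\ \ \hat A]=X_1W_0^\dagger,\qquad L=(W_0W_0^\top)^{-1/2},\tag{4}$$

where, given the data, $Z\in\mathbb R^{n\times p}$ has independent $\mathcal N(0,1)$ entries.

A *design* maps the data, and possibly an independent random seed, to a controller. Given the data and the seed, that controller is fixed while $Z$ remains standard Gaussian. A bound that holds under (4) for each fixed controller therefore holds for every design. Probabilities refer to (4) unless stated otherwise.

### C. The proportional regime

**Assumption II.1.** The pair $(\hat A,\hat B)$ is stabilizable, with LQR Riccati solution $\hat P$. For a constant $\kappa\ge1$, each of the quantities

$$m/n,\quad \|\hat\Theta\|,\quad\|\hat P\|,\quad\|C\|,\quad\|C^{-1}\|,\quad\sqrt n\,\|L\|,\quad\|L^{-1}\|/\sqrt n$$

is at most $\kappa$.

This assumption can be checked from the data and is in force throughout. It describes well-conditioned experiments with of order $n$ samples. The signal-to-noise ratio of [6] and the model error $\|ZL\|$ are then both of order one. The plant may be unstable.

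We let $n\to\infty$ with $\kappa$ and the other named parameters fixed. All terms $O(\cdot)$ and $o(\cdot)$ are uniform over data sets and controllers. An event holds *with overwhelming probability* (w.o.p.) if, for every $q$, its probability is at least $1-n^{-q}$ for all $n\ge n_0$. Here $n_0$ depends only on $q$ and the fixed parameters. An intersection of polynomially many such events also holds w.o.p.

## III. Optimal design as regularized & direct data-driven LQR

### A. Closed-loop responses & parameterization by data matrices

We use the system level parameterization [20]. The *nominal response* of a controller is the function $\Phi(\zeta)=\sum_{k\ge0}\Phi_k\zeta^k$ obtained from $\Psi$ in (3) by replacing $\Theta$ with $\hat\Theta$. With $S=[0\ \ I]\in\mathbb R^{n\times p}$, it satisfies

$$\mathcal A\Phi=I,\qquad \mathcal A(\zeta):=S-\zeta\hat\Theta .\tag{5}$$

Equivalently, $S\Phi_0=I$ and $S\Phi_k=\hat\Theta\Phi_{k-1}$ for $k\ge1$. The true response is

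$$\Psi=\Phi\,(I-\zeta ZL\Phi)^{-1}.\tag{6}$$

Call $\Phi=\begin{bmatrix}\Phi^u\\\Phi^x\end{bmatrix}$ *admissible* if it is real rational, has no pole in the closed unit disc, and satisfies (5). It is then the nominal response of $K_\Phi=\Phi^u(\Phi^x)^{-1}$, which we always realize minimally.

Call an admissible $\Phi$ *$\beta$-regular* if $\|\Phi_k\|\le\beta e^{-k/\beta}$ for all $k$. Let $\hat K$ be the certainty-equivalence gain and $\hat\Phi$ its nominal response. The Riccati equation gives $(\hat A+\hat B\hat K)^\top\hat P(\hat A+\hat B\hat K)\preceq(1-\kappa^{-3})\hat P$. Hence $\hat\Phi$ is $\beta$-regular with $\beta$ depending only on $\kappa$.

### B. A direct formulation

For admissible $\Phi$ define

$$f(\zeta)=\|C\Phi(\zeta)\|_F^2,\qquad g(\zeta)=\|L\Phi(\zeta)\|_F^2,\qquad \mathcal V(\Phi)=\Big\langle\frac{f}{1-g}\Big\rangle,$$

with $\mathcal V(\Phi)=\infty$ if $\max g\ge1$. The two quantities of interest are

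$$\mu=\inf_{\Phi\text{ admissible}}\ \max g,\qquad\qquad V=\inf_{\Phi\text{ admissible}}\mathcal V(\Phi).\tag{7}$$

Thus $V<\infty$ exactly when $\mu<1$. Also $V\ge\operatorname{trace}Q\ge n/\kappa^2$.

Both problems in (7) are convex. For the second, the integrand is $\varphi(\|C\Phi\|_F,\|L\Phi\|_F)$, where

$$\varphi(s,t)=\frac{s^2}{1-t^2}$$

is convex and nondecreasing in each argument on $[0,\infty)\times[0,1)$.

Now substitute $G=W_0^\dagger\Phi$. Then $\Phi=W_0G$, $g=\|G\|_F^2$, and $\mathcal A\Phi=(X_0-\zeta X_1)G$. The matrices $G$ of this form are those with $(I-W_0^\dagger W_0)G=0$. Hence $V$ is the value of the direct program (1).

### C. Finite-dimensional convex formulation

For a real $m\times n$ polynomial $Y(\zeta)=\sum_{k=0}^\ell Y_k\zeta^k$, the response

$$\Phi_Y=\begin{bmatrix}Y\\0\end{bmatrix}+\hat\Phi\,(I+\zeta\hat BY)$$

is admissible. Its controller corrects certainty equivalence by filtering the model's prediction errors:

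$$u(k)=\hat Kx(k)+\sum_{j=0}^{\ell}Y_j\,\xi(k-j),\qquad \xi(k)=x(k)-\hat\Theta w(k-1).$$

We consider the convex program

$$\underset{Y_0,\dots,Y_\ell}{\text{minimize}}\ \ \mathcal V(\Phi_Y)\quad\text{subject to}\quad \|Y_k\|\le\ell\ \ (0\le k\le\ell),\qquad \max\|L\Phi_Y\|_F^2\le1-1/\ell .\tag{8}$$

Its feasible set is compact, so a minimizer exists whenever it is feasible. We will see that $\ell$ need not grow with $n$.

## IV. Robustness and performance analysis

### A. Preliminary considerations

By (6), the model error closes a feedback loop around $L\Phi$. A worst-case analysis measures this loop by its spectral norm. Under the posterior, its power gain at frequency $\zeta$ turns out to be $g(\zeta)$, so the noise power is amplified by $1+g+g^2+\cdots$. The first result makes this precise.

**Theorem IV.1** (***Stability and cost of a given controller***). Fix $\beta$ and $\varepsilon\in(0,1)$, and let $\Phi$ be $\beta$-regular.

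1. If $\max g\le1-\varepsilon$, then w.o.p. $K_\Phi$ is stabilizing and $J(K_\Phi)=(1+o(1))\mathcal V(\Phi)$.
2. If $\max g\ge1+\varepsilon$, then w.o.p. $K_\Phi$ is not stabilizing.

*Proof.* See Appendix B. □

This theorem alone gives no limit on what a design can achieve. A design may use huge gains, an order growing arbitrarily fast with $n$, or a controller that destabilizes the estimated model. The main result shows that none of these helps.

### B. Main results

**Theorem IV.2** (***Stabilization threshold and optimal data-driven LQR***). Fix $\varepsilon\in(0,1)$.

1. If $\mu\ge1+\varepsilon$, then each controller fails to stabilize the plant w.o.p.
2. If $\mu\le1-\varepsilon$, then each controller $K$ satisfies $J(K)\ge(1-\varepsilon)V$ w.o.p.
3. There is $\ell=\ell(\kappa,\varepsilon)$ such that, if $\mu\le1-\varepsilon$, then (8) is feasible and its controller $K$ is stabilizing with $J(K)\le(1+\varepsilon)V$ w.o.p.

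We next relate this optimum to the mixed regularization of [6]. With its certainty-equivalence regularizer imposed as a constraint, that program is

$$
\begin{aligned}
v(\lambda)=\min_{P\succeq I,\,K,\,G}\quad&\operatorname{trace}(QP+K^\top RKP)+\lambda\operatorname{trace}(GPG^\top)\\
\text{subject to}\quad& X_1GPG^\top X_1^\top-P+I\preceq0,\\
&\begin{bmatrix}K\\I\end{bmatrix}=W_0G,\qquad (I-W_0^\dagger W_0)G=0 .
\end{aligned}\tag{9}
$$

Eliminating $G$ shows that its solution $K_\lambda$ is the LQR gain for $\hat\Theta$ with stage weight $C^\top C+\lambda L^2$. By standard LQR theory, the response of $K_\lambda$ minimizes $\langle f\rangle+\lambda\langle g\rangle$ over all admissible $\Phi$.

Let $\nu=\min\langle g\rangle$ be the minimum of $\operatorname{trace}(GPG^\top)$ under the constraints of (9). The function $v$ is continuous and concave, with $v(0)>0$ and asymptotic slope $\nu$. If $\nu<1$, there is therefore a unique $\lambda_\star>0$ with

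$$v(\lambda_\star)=\lambda_\star .\tag{10}$$

**Theorem IV.3** (***Optimality of mixed regularization***). Fix $b,\sigma>0$, an integer $k_0$, and $\varepsilon\in(0,1)$. Let $\Theta$ be drawn from the prior with independent $\mathcal N(0,b^2/n)$ entries. Collect at most $\kappa n$ independent experiments of length $k_0$, whose initial states and inputs have independent $\mathcal N(0,\sigma^2)$ entries. Outside a set of data of probability $o(1)$, every data set satisfying Assumption II.1 has the following properties.

1. $\nu\le\mu\le\nu+\varepsilon$.
2. If $\nu\le1-\varepsilon$, then $|V-\lambda_\star|\le\varepsilon\lambda_\star$, and w.o.p. $|J(K_{\lambda_\star})-\lambda_\star|\le\varepsilon\lambda_\star$.

*Proof.* See Appendix E. □

For these plants, the static gain $K_{\lambda_\star}$ is thus asymptotically optimal among all designs. Stabilization is possible when the regularizer of [5] can be made smaller than one, and impossible when its minimum exceeds one, in both cases by any fixed margin.

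### C. Proof of Theorem IV.2

We use three lemmas, proved in Appendices C and D. The first is the core of the converse. It turns any controller that succeeds with non-negligible probability into a nearly feasible point of (7).

**Lemma IV.4.** Fix $q>0$. Let a controller $K$ and $\gamma\in(0,\infty]$ satisfy $\mathbb P(J(K)<\gamma)\ge n^{-q}$. For large $n$ there are an admissible $\Phi'$, step functions $s\ge0$ and $0\le t<1$ on the circle, and a positive $\eta=o(1)$ such that

$$\|C\Phi'\|_F\le s+\eta\sqrt n,\qquad \|L\Phi'\|_F\le t+\eta,\tag{11}$$

and $\langle\varphi(s,t)\rangle\le(1+o(1))\gamma$. If the nominal response $\Phi$ of $K$ is $\beta$-regular, then also $\max\|\Phi'-\Phi\|_F=o(\sqrt n)$.

**Lemma IV.5.** Let $0<\eta\le\varepsilon/4$. Let $\Phi'$ be admissible and satisfy (11) with measurable $s\ge0$ and $0\le t<1$. Let $\Phi^\circ$ be admissible with $\|L\Phi^\circ\|_F\le1-\varepsilon/2+\eta$. Then a convex combination $\Phi''$ of the two satisfies

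$$\|L\Phi''\|_F\le1-\eta,\qquad \mathcal V(\Phi'')\le\langle\varphi(s,t)\rangle+O(\eta n),$$

with a constant depending only on $\kappa$ and $\varepsilon$.

**Lemma IV.6.** There are $c\ge1$ and $\ell_0$, depending only on $\kappa$, with the following property. Let $\ell\ge\ell_0$, and let $\Phi$ be admissible with $\max g<1$. Then there is $Y$ of degree at most $\ell$, with all $\|Y_k\|\le\ell$, such that $\Phi'=\Phi_Y$ satisfies (11) with $\eta=c/\sqrt\ell$ and functions $s,t\ge0$ obeying

$$t^2\le\max g,\qquad\langle\varphi(s,t)\rangle\le\mathcal V(\Phi).$$

*Part 1.* Suppose that $K$ stabilizes with probability at least $n^{-q}$. Lemma IV.4 with $\gamma=\infty$ gives $\mu\le1+o(1)$. For large $n$ this contradicts $\mu\ge1+\varepsilon$.

For the other two parts, $\sqrt\mu<1-\varepsilon/2$. We can therefore fix an admissible $\Phi^\circ$ with $\|L\Phi^\circ\|_F\le1-\varepsilon/2$.

*Part 2.* Suppose that $\mathbb P(J(K)<(1-\varepsilon)V)\ge n^{-q}$. Lemmas IV.4 and IV.5 give

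$$V\le(1+o(1))(1-\varepsilon)V+o(n).$$

Since $n/\kappa^2\le V<\infty$, this is impossible for large $n$.

*Part 3.* Choose an admissible $\Phi$ with $\mathcal V(\Phi)\le(1+\varepsilon/4)V$. Apply Lemma IV.6 to $\Phi$ and to $\Phi^\circ$, with $\ell$ so large that $\eta=c/\sqrt\ell\le\varepsilon/4$. Combine the two resulting responses by Lemma IV.5.

The map $Y\mapsto\Phi_Y$ is affine and $(1-\eta)^2\le1-1/\ell$. The combination is therefore feasible for (8), with value at most $(1+\varepsilon/4)V+O(n/\sqrt\ell)$. Fix $\ell=\ell(\kappa,\varepsilon)$ so that this is at most $(1+\varepsilon/2)V$.

Every feasible $\Phi_Y$ is $\beta$-regular with $\beta=\beta(\kappa,\ell)$ and has $\max g\le1-1/\ell$. Theorem IV.1, applied to the minimizer, completes the proof. ∎

## V. Discussion

### A. How the regularizers should be combined

The first variation of $\mathcal V$ is

$$\delta\mathcal V=\Big\langle\frac{\delta f+\lambda(\zeta)\,\delta g}{1-g}\Big\rangle,\qquad \lambda(\zeta)=\frac{f(\zeta)}{1-g(\zeta)}.$$

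A minimizer with $\max g<1$ thus solves a frequency-weighted version of (9). At each frequency, the regularization coefficient is the true cost incurred at that frequency. In Theorem IV.3 the spectra are asymptotically flat, and this rule becomes (10).

The gain $K_{\lambda_\star}$ coincides with certainty equivalence only if $\hat K$ happens to minimize the regularizer as well. Indeed, the first variation of $\langle f\rangle$ vanishes at $\hat\Phi$, so that of $\langle g\rangle$ would have to vanish too.

One also has $\lambda_\star=\min\langle f\rangle/(1-\langle g\rangle)$, over responses with $\langle g\rangle<1$. This is the optimal cost if $Z$ were redrawn at every time step, the setting of the uncertainty threshold principle [21]. A model error is drawn only once, which is why the general problem involves $\max g$ in place of $\langle g\rangle$.

### B. Optimal versus worst-case robust design

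A small-gain certificate over the ball $\{\hat\Theta+\Delta L:\|\Delta\|\le\delta\}$ requires $\delta\max\|L\Phi\|<1$. For the ball to have non-vanishing posterior probability, one needs $\delta\ge(1-o(1))(\sqrt n+\sqrt p)$, the asymptotic norm of $Z$. Since $g\le n\|L\Phi\|^2$, such a certificate can exist only if

$$\mu\le\frac{1+o(1)}{(1+\sqrt{p/n})^2}\le\frac14+o(1).$$

For a fixed estimate, scaling $W_0W_0^\top$ by a factor divides $\mu$ by that factor. These certificates therefore need asymptotically at least four times the information that stabilization requires.

### C. Scope

The guarantees are posterior statements for Gaussian noise of known covariance. With a proper prior they integrate to statements about the joint law of plant and data. They are not guarantees for every fixed plant.

The converse covers all LTI controllers, but not time-varying controllers or controllers that keep learning after deployment. The results are asymptotic in $n$, and the proofs do not give a practical value of $n_0$. Nothing is claimed at the critical value $\mu=1$.

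## VI. An explicit example

Take a data set with $m=n$, $\hat A=\hat B=I$, and $W_0W_0^\top=\alpha nI$, so that $\alpha$ measures the information per state. Let $Q=I$ and $R=\varrho I$. For the gain $-\theta I$ with $0<\theta\le1$,

$$f=\frac{n(1+\varrho\theta^2)}{|1-(1-\theta)\zeta|^2},\qquad g=\frac{c_\theta}{|1-(1-\theta)\zeta|^2},\qquad c_\theta=\frac{1+\theta^2}{\alpha}.$$

Thus $\max g=(1+\theta^{-2})/\alpha$. When this is below one, integration gives

$$\frac{\mathcal V}{n}=\frac{1+\varrho\theta^2}{\sqrt{(\theta^2-c_\theta)\big((2-\theta)^2-c_\theta\big)}}.$$

The choice $\theta=1$ gives $\mu\le2/\alpha$, so the optimal design stabilizes whenever $\alpha>2$. Certainty equivalence uses $\theta=1/\hat p$, where $\hat p>1$ solves $\hat p^2=\hat p+\varrho$. By Theorem IV.1 it fails w.o.p. for every $\alpha<1+\hat p^2$, and $1+\hat p^2>2+\varrho$. It can therefore require an arbitrarily large multiple of the necessary information.

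A gap remains when certainty equivalence does stabilize. For $\varrho=6$ its threshold is $\alpha=10$. At $\alpha=12$ its cost per state tends to $90/\sqrt{145}\approx7.47$, whereas $\theta=1/2$ already shows that $V/n\le120/\sqrt{721}\approx4.47$.

## VII. Conclusions

For large systems with a signal-to-noise ratio of order one, we have determined when data permit stabilization, the least LQR cost they permit, and a design attaining that cost. The optimal design is a direct convex program that combines the two regularizers studied in [5] and [6]. For isotropic plants it reduces to their mixture with the coefficient (10). Non-Gaussian noise, output feedback, and time-varying controllers remain open.

## Appendix

Throughout, $H=\lceil\log^3n\rceil$ and $r=H^4$. For a matrix $N$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, put

$$\|N\|_{(j)}=\Big(\sum_{i>j}\sigma_i^2\Big)^{1/2}=\min_{\operatorname{rank}\Delta\le j}\|N-\Delta\|_F .$$

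For a real $p\times n$ polynomial $F$, define the corrected response

$$\mathcal RF=F+\hat\Phi\,(I-\mathcal AF).\tag{12}$$

It is admissible, and $\|\mathcal RF-F\|_F=O(\|I-\mathcal AF\|_F)$ on the circle. Moreover $\mathcal RF=\Phi_Y$ with $Y=[I\ \ {-\hat K}]F$. To see this, note that both sides agree after multiplication by $[I\ \ {-\hat K}]$ and by $\mathcal A$, and these two stack to a matrix that is invertible at $\zeta=0$.

### A. Two Gaussian lemmas

We use the following standard bounds [22]. First, $\|Z\|=O(\sqrt n)$ w.o.p. Second, if $d_1,\dots,d_{n^2}$ are independent $\mathcal N(0,I_n)$, then w.o.p.

$$\Big\|n^{-2}\sum_i d_id_i^\top-I\Big\|=o(1).\tag{13}$$

On this event, the average of $\|Nd_i\|^2$ equals $(1+o(1))\|N\|_F^2$ for every matrix $N$ simultaneously.

**Lemma A.1.** Let $d\sim\mathcal N(0,I_n)$ be independent of $Z$. Let $v_1,\dots,v_h\in\mathbb R^p$, $h\le p$, where each $v_j$ is a measurable function of $d,Zv_1,\dots,Zv_{j-1}$. Then there is a random $U\in\mathbb R^{p\times h}$ with orthonormal columns, whose range contains every $v_j$, such that $E=[d\ \ ZU]$ has independent $\mathcal N(0,1)$ entries.

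*Proof.* By a fixed measurable rule, choose a unit vector $u_j$ orthogonal to $u_1,\dots,u_{j-1}$ with $v_j\in\operatorname{span}(u_1,\dots,u_j)$. Then $u_1,\dots,u_j$ are determined by $d,Zu_1,\dots,Zu_{j-1}$.

Suppose that, given these vectors, the restriction of $Z$ to $\{u_1,\dots,u_{j-1}\}^\perp$ is standard Gaussian. This holds for $j=1$. By rotation invariance, $Zu_j$ and the restriction of $Z$ to $\{u_1,\dots,u_j\}^\perp$ are conditionally independent and standard Gaussian. The claim follows by induction. ∎

**Lemma A.2.** Let $N$ be a deterministic complex matrix with $n$ columns. Let $E\in\mathbb R^{n\times h}$ be standard Gaussian, with $h\le3H$. Then w.o.p., for all $a\in\mathbb C^h$,

$$\big|\|NEa\|^2-\|N\|_F^2\|a\|^2\big|\le h\log^2n\,\|N\|\,\|N\|_F\|a\|^2,\tag{14}$$

$$\|NEa\|\ge(1-o(1))\|N\|_{(r)}\|a\|.\tag{15}$$

*Proof.* Each entry of $E^\top N^*NE-\|N\|_F^2I$ is a centered Gaussian quadratic form. By the Hanson–Wright inequality [22], its modulus exceeds $y\|N^*N\|_F$ with probability at most $4e^{-c_0y}$ for $y\ge1$, where $c_0>0$ is universal. Take $y=\log^2n$ and use $\|N^*N\|_F\le\|N\|\|N\|_F$. Bounding the spectral norm by $h$ times the largest entry gives (14).

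For (15), let $N'$ be $N$ with its singular values capped at $\sigma_r$. Then $\|NEa\|\ge\|N'Ea\|$, $\|N'\|_F\ge\|N\|_{(r)}$, and $\|N'\|\le\|N'\|_F/\sqrt r$. Apply (14) to $N'$ and note that $h\log^2n/\sqrt r=o(1)$. ∎

### B. Proof of Theorem IV.1

*Part 1, one frequency.* Fix $\zeta$ in the closed disc and put $M=\zeta L\Phi(\zeta)$. Regularity gives $\|M\|=O(n^{-1/2})$. The maximum principle gives $\|M\|_F^2\le1-\varepsilon$.

Let $y_0=d$ and $y_{j+1}=ZMy_j$. Apply Lemma A.1 to the real and imaginary parts of $My_0,\dots,My_{H-1}$. Work on the event that (14) holds for $N=M$, $N=I$, and $N=C\Phi(\zeta)$. For $j<H$,

$$y_{j+1}=E\begin{bmatrix}0\\U^\top My_j\end{bmatrix},\qquad\|U^\top My_j\|=\|My_j\| .$$

Hence $\|My_0\|\le1$ and $\|My_{j+1}\|^2\le(1-\varepsilon/2)\|My_j\|^2$. It follows that $\|y_H\|\le1/n$ for large $n$.

Put $\Sigma=\sum_{j<H}(ZM)^j$. Then

$$\Sigma d+y_H=d+ZM\Sigma d=Ea,\qquad a=\begin{bmatrix}1\\U^\top M\Sigma d\end{bmatrix}.$$

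By (14), $\|a\|^2=1+\|M\Sigma d\|^2=1+(\|M\|_F^2+o(1))\|a\|^2$. Therefore $\|a\|^2=(1+o(1))/(1-\|M\|_F^2)$. The other two instances of (14) now give

$$\|\Sigma d\|^2=O(n),\qquad\|C\Phi(\zeta)\Sigma d\|^2=\frac{\|C\Phi(\zeta)\|_F^2}{1-\|M\|_F^2}+o(n).$$

Repeat this for $n^2$ independent copies of $d$ and average using (13). We obtain the same estimates for $\|\Sigma\|_F^2$ and $\|C\Phi\Sigma\|_F^2$, together with $\|(ZM)^H\|_F\le2/n$. Since $(I-ZM)\Sigma=I-(ZM)^H$, the matrix $I-ZM$ is invertible w.o.p., and

$$\|(I-ZM)^{-1}\|_F=O(\sqrt n),\qquad \|C\Phi(I-ZM)^{-1}\|_F^2=\frac{\|C\Phi\|_F^2}{1-\|M\|_F^2}+o(n).\tag{16}$$

*Part 1, all frequencies.* Take a union bound over an $n^{-2}$-net of the closed disc. When $\|Z\|=O(\sqrt n)$, both $\Phi(\zeta)$ and $\zeta ZL\Phi(\zeta)$ are $O(1)$-Lipschitz in spectral norm. A Neumann series then extends invertibility and (16) to the whole closed disc.

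By (5), the factorization $K_\Phi=\Phi^u(\Phi^x)^{-1}$ is right coprime over the stable rational matrices. Let $A_K$ be the state matrix of the minimal realization. Then $\det(I-\zeta A_K)$ and $\det\Phi^x(\zeta)$ have the same zeros in the closed disc, with multiplicity [23]. The closed-loop state matrix $A_{\rm cl}$ satisfies

$$\det(I-\zeta A_{\rm cl})=\frac{\det(I-\zeta A_K)}{\det\Phi^x(\zeta)}\,\det\big(I-\zeta ZL\Phi(\zeta)\big),$$

so it is Schur. Averaging (16) over the circle gives $J(K_\Phi)=\mathcal V(\Phi)+o(n)$. Since $\mathcal V(\Phi)\ge n/\kappa^2$, Part 1 follows.

*Part 2.* Suppose that $K_\Phi$ stabilizes with probability at least $n^{-q}$. Lemma IV.4, whose proof does not use the present theorem, gives $\|L\Phi\|_F\le\|L\Phi'\|_F+o(1)\le1+o(1)$. This contradicts $\max g\ge1+\varepsilon$. ∎

### C. Proof of Lemma IV.4

Put $\tau=\exp(\log^{3/2}n)$ and $\rho=1-1/\log n$. Both $1/\tau$ and $\tau^3\rho^H$ decay faster than any power of $n$. Let $\Phi=\sum\Phi_k\zeta^k$ be the nominal response of $K$. It need not be stable.

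Run the true closed loop without noise, with zero initial controller state, from $x(0)=d\sim\mathcal N(0,I)$ independent of $Z$. Then $w(k)=\Psi_kd$, where $\Psi_k$ are the Taylor coefficients of $\Psi$. Define $\xi(0)=d$ and, for $k\ge1$, $\xi(k)=x(k)-\hat\Theta w(k-1)=ZLw(k-1)$. We have

$$w(k)=\sum_{j=0}^k\Phi_j\,\xi(k-j).\tag{17}$$

Lemma A.1 applies to $Lw(0),\dots,Lw(H-1)$ and gives $U$ and $E=[d\ \ ZU]$.

*Step 1: stability implies a bound on the trajectory.* Fix $\zeta$ on the circle that is not a pole of $K$. Let $\Omega\in\mathbb C^{p\times n}$ have orthonormal columns spanning the range of $L\begin{bmatrix}K(\zeta)\\I\end{bmatrix}$. By (3),

$$L\Psi(\zeta)=\Omega D^{-1},\qquad D=\mathcal A(\zeta)L^{-1}\Omega-\zeta Z\Omega .$$

The rows $D_i$ of $D$ are independent. Let $e_i$ be a unit vector annihilated by all the other rows and chosen as a function of them, and put $\delta_i=|D_ie_i|$. The real or the imaginary part of $\Omega e_i$ has norm at least $1/\sqrt2$. Conditioning on the other rows and bounding a Gaussian density gives $\mathbb P(\delta_i\le y)\le2y$. Consequently $\mathbb E\,\delta_i^{-1/2}\le3$.

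Almost surely $D$ is invertible, and column $i$ of $D^{-1}$ has norm $1/\delta_i$. Therefore

$$\mathbb E\,\|L\Psi(\zeta)\|_F^{1/2}\le\sum_i\mathbb E\,\delta_i^{-1/2}\le3n .$$

By Fubini's theorem and Markov's inequality, $\langle\|L\Psi\|_F^{1/2}\rangle\le\tau^{1/4}$ w.o.p.

If $K$ is stabilizing, then $\Psi$ is analytic on the closed disc and $\|L\Psi\|_F^{1/2}$ is subharmonic. The Poisson kernel bound gives $\|L\Psi(\zeta)\|_F\le4H^2\tau^{1/2}$ for $|\zeta|=1-1/H$. Cauchy's estimate then gives $\|L\Psi_k\|_F\le16H^2\tau^{1/2}$ for $k\le H$. Since $\|L^{-1}\|\,\|d\|=O(n)$ w.o.p., we conclude that w.o.p.

$$K\text{ stabilizing}\quad\Longrightarrow\quad\|w(k)\|\le\tau\ \text{ for all }k\le H.\tag{18}$$

*Step 2: the nominal response is bounded up to low rank.* Suppose that $\sigma_{H^2+1}(\Phi_k)>\tau^2$ for some $k\le H$. By (17), $w(k)-\Phi_kd$ lies in the span of the columns of $\Phi_jZU$, $j<k$. This subspace has dimension at most $H^2$, and by Lemma A.1 it is independent of $d$.

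After projection onto its orthogonal complement, $\Phi_k$ still has norm greater than $\tau^2$. Conditioning on $ZU$ therefore gives

$$\mathbb P(\|w(k)\|\le\tau)\le\mathbb P(|\mathcal N(0,1)|\le1/\tau)\le1/\tau .$$

Together with (18), this contradicts the hypothesis that $K$ stabilizes with probability at least $n^{-q}$. Hence there are deterministic real decompositions

$$\Phi_k=\tilde\Phi_k+\Delta_k,\qquad\|\tilde\Phi_k\|\le\tau^2,\qquad\operatorname{rank}\Delta_k\le H^2\qquad(k\le H).\tag{19}$$

*Step 3: an inequality at each frequency.* Define

$$F(\zeta)=\sum_{k\le H}\Phi_k(\rho\zeta)^k,\qquad \bar w(\zeta)=\sum_{k<H}w(k)(\rho\zeta)^k,\qquad a(\zeta)=\begin{bmatrix}1\\\rho\zeta\,U^\top L\bar w(\zeta)\end{bmatrix}.$$

Then $Ea(\zeta)=\sum_{k\le H}\xi(k)(\rho\zeta)^k$, and on the circle

$$\|a\|^2=1+\rho^2\|L\bar w\|^2.\tag{20}$$

By (17),

$$FEa-\bar w=\sum_{\substack{j,k\le H\\ j+k\ge H}}\Phi_j\,\xi(k)(\rho\zeta)^{j+k}.$$

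For $N\in\{C,L\}$, let $\Pi_N$ be the orthogonal projector whose kernel is spanned by the ranges of $N\Delta_0,\dots,N\Delta_H$. It is deterministic and has corank at most $r$. When the conclusion of (18) holds, we have $\|\xi(k)\|\le(1+\kappa)\tau$ for $k\le H$. Then (19) gives

$$\|\Pi_NN(FEa-\bar w)\|=O(H^2\tau^3\rho^H)\le1/n .$$

Let $\mathcal G$ be the set of $H^2$-th roots of unity. Apply (15) to each deterministic matrix $\Pi_NNF(\zeta)$, $\zeta\in\mathcal G$, and use $\|\Pi_NNF\|_{(r)}\ge\|NF\|_{(2r)}$. We obtain that w.o.p., if $K$ is stabilizing, then

$$(1-o(1))\,\|NF\|_{(2r)}\,\|a\|\le\|N\bar w\|+1/n\qquad\text{on }\mathcal G,\quad N\in\{C,L\}.\tag{21}$$

*Step 4: choice of an outcome.* Repeat Steps 1 and 3 with $n^2$ independent copies of $d$. The resulting events and (13) hold together w.o.p., so their intersection meets $\{J(K)<\gamma\}$. Fix an outcome in both. Since $J(K)=\sum_k\|C\Psi_k\|_F^2$, (13) shows that some copy satisfies $\sum_k\|Cw(k)\|^2\le(1+o(1))\gamma$.

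For this copy define, on $\mathcal G$,

$$s=\frac{\|C\bar w\|}{\|a\|},\qquad t=\frac{\rho\|L\bar w\|}{\|a\|}.$$

Extend $s$ and $t$ to the circle by their values at the nearest grid point. By (20), $t<1$ and $\varphi(s,t)=\|C\bar w\|^2$ on $\mathcal G$. The discrete Parseval identity gives

$$\langle\varphi(s,t)\rangle=\sum_{k<H}\rho^{2k}\|Cw(k)\|^2\le(1+o(1))\gamma .$$

*Step 5: an admissible response.* Let $\Pi$ be the real orthogonal projector on $\mathbb R^n$ whose kernel is spanned by:

- the rows of $\Delta_H$;
- the real and imaginary parts of the top $2r$ right singular vectors of $NF(\zeta)$, for $N\in\{C,L\}$ and $\zeta\in\mathcal G$.

Its corank is $O(H^6)=o(n)$, and $\|NF\Pi\|_F\le\|NF\|_{(2r)}$ on $\mathcal G$. By (21), $\|LF\Pi\|_F\le t+o(1)$ on $\mathcal G$, so $\|F\Pi\|_F=O(\sqrt n)$ there. Using (21) again gives $\|CF\Pi\|_F\le s+o(\sqrt n)$ on $\mathcal G$.

The polynomial $F\Pi$ has degree at most $H$. By Bernstein's inequality, it differs from its value at the nearest grid point by at most $(\pi/H)\max\|F\Pi\|_F$ in Frobenius norm. This shows first that $\max\|F\Pi\|_F=O(\sqrt n)$, and then that

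$$\|CF\Pi\|_F\le s+o(\sqrt n),\qquad\|LF\Pi\|_F\le t+o(1)$$

on the whole circle. The coefficient form of (5) gives

$$I-\mathcal AF\Pi=(I-\Pi)+(1-\rho)\zeta\hat\Theta F\Pi+(\rho\zeta)^{H+1}\hat\Theta\tilde\Phi_H\Pi .$$

Each term has Frobenius norm $o(\sqrt n)$. Hence $\Phi'=\mathcal R(F\Pi)$ is admissible, lies within $o(\sqrt n)$ of $F\Pi$, and satisfies (11).

Finally, suppose that $\Phi$ is $\beta$-regular. Then $\max\|F-\Phi\|=o(1)$ and $\max\|\Phi(I-\Pi)\|_F=o(\sqrt n)$. Thus $\max\|\Phi'-\Phi\|_F=o(\sqrt n)$. ∎

### D. Proofs of Lemmas IV.5 and IV.6

*Lemma IV.5.* Put $\theta=4\eta/\varepsilon\le1$ and $\Phi''=(1-\theta)\Phi'+\theta\Phi^\circ$. Since $\|L\Phi^\circ\|_F\le1$, we have $\|C\Phi^\circ\|_F\le\kappa^2\sqrt n$. Therefore

$$\|L\Phi''\|_F\le(1-\theta)t+\theta(1-\varepsilon/4)\le1-\eta,\qquad\|C\Phi''\|_F\le(1-\theta)s+\theta(\kappa^2+1)\sqrt n .$$

Monotonicity and convexity of $\varphi$ give

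$$\mathcal V(\Phi'')\le\langle\varphi(s,t)\rangle+\theta\,\varphi\big((\kappa^2+1)\sqrt n,\,1-\varepsilon/4\big).$$

The last term is $O(\eta n)$. ∎

*Lemma IV.6.* Since $g<1$, Parseval's identity gives $\sum_k\|\Phi_k\|_F^2\le\kappa^2n$. Consider the Fejér mean

$$F(\zeta)=\sum_{k=0}^{\ell}\Big(1-\frac{k}{\ell+1}\Big)\Phi_k\zeta^k,$$

and put $s=\|CF\|_F$ and $t=\|LF\|_F$. The function $F$ is an average of rotations of $\Phi$. Jensen's inequality therefore gives $t^2\le\max g$ and $\langle\varphi(s,t)\rangle\le\mathcal V(\Phi)$. By (5) and the Cauchy–Schwarz inequality,

$$I-\mathcal AF=\frac1{\ell+1}\sum_{k=0}^\ell\hat\Theta\Phi_k\zeta^{k+1},\qquad\|I-\mathcal AF\|_F\le\kappa^2\sqrt{n/\ell}.$$

Let $\Pi$ be the spectral projector of $\sum_k\Phi_k^\top\Phi_k$ for the eigenvalues at most $\ell$. Its corank is at most $\kappa^2n/\ell$, and $\|\Phi_k\Pi\|\le\sqrt\ell$. Hence $\|I-\mathcal AF\Pi\|_F=O(\sqrt{n/\ell})$, and $\mathcal R(F\Pi)$ satisfies (11) with $\eta=c/\sqrt\ell$.

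This response equals $\Phi_Y$ for $Y=[I\ \ {-\hat K}]F\Pi$. Its coefficients obey $\|Y_k\|\le(1+\|\hat K\|)\sqrt\ell\le\ell$ once $\ell\ge\ell_0(\kappa)$. ∎

### E. Proof of Theorem IV.3

We use one fact from random matrix theory. Consider finitely many independent matrices with dimensions $O(n)$ and independent $\mathcal N(0,1/n)$ entries. A *word* is a product of fixed length of these matrices, their transposes, and deterministic matrices of bounded norm and dimensions $O(n)$.

> If some Gaussian matrix occurs in a square word a different number of times than its transpose, then the trace of the word, divided by $n$, tends to zero in probability.

This is a consequence of asymptotic freeness. After embedding in square matrices, real Gaussian matrices converge to circular elements free from the deterministic ones, and a circular element has a rotation-invariant law [24], [25].

*Step 1: grading.* Let $X^{(k)},U^{(k)},D^{(k)}$ collect the states, inputs, and disturbances of all experiments at time $k$, divided by $\sqrt n$. Assign grade $1$ to $\Theta$, grade $0$ to $X^{(0)}$, grade $k$ to $U^{(k)}$, and grade $k+1$ to $D^{(k)}$. Deterministic matrices have grade $0$. Transposition negates grades, and multiplication adds them. By the fact above, a word of nonzero grade has trace $o(n)$ in probability.

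With probability $1-o(1)$ these Gaussian matrices have norm $O(1)$. Work on the intersection of this event with Assumption II.1. Say that a random matrix has grade $j$ if, for every $\delta>0$, it is within $\delta$ in spectral norm of a linear combination of a fixed list of words of grade $j$. The coefficients may be random, but their size and the number and length of the words must be bounded independently of $n$.

A matrix of nonzero grade again has trace $o(n)$ in probability on this event. Grades add under products and are preserved by uniform limits. By polynomial approximation, a symmetric matrix of grade $0$ with spectrum in a fixed compact subset of $(0,\infty)$ has an inverse of grade $0$.

The dynamics show inductively that $X^{(k)}$ has grade $k$. Including the prior columns, $W_0W_0^\top/n$ has grade $0$ and $X_1W_0^\top/n$ has grade $1$. Hence $nL^2$ has grade $0$ and $\hat\Theta$ has grade $1$.

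*Step 2: flat spectra.* Let the stage weight $M$ be either $nL^2$, or $C^\top C+\lambda L^2$ with a possibly data-dependent $0\le\lambda=O(n)$. It has grade $0$ and spectrum in a fixed compact subset of $(0,\infty)$. Comparison with $\hat K$ shows that the associated Riccati solution $P_M$ has norm $O(1)$. As in Section III-A, the optimal response is then $\beta$-regular for a fixed $\beta$.

Value iteration from $P_0=0$ and the optimal gain are given by

$$P_{j+1}=\big(S(M+\hat\Theta^\top P_j\hat\Theta)^{-1}S^\top\big)^{-1},\qquad \begin{bmatrix}K\\I\end{bmatrix}=(M+\hat\Theta^\top P_M\hat\Theta)^{-1}S^\top P_M .$$

We have $0\preceq P_M-P_j\preceq O(1/j)I$. Indeed, the optimal $j$-step trajectory from a unit vector has cost $O(1)$, so it visits a state of squared norm $O(1/j)$. Switching there to the infinite-horizon policy adds $O(1/j)$ to the cost.

It follows that $P_M$ and $K$ have grade $0$, and that

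$$\Phi_k=\begin{bmatrix}K\\I\end{bmatrix}\Big(\hat\Theta\begin{bmatrix}K\\I\end{bmatrix}\Big)^k$$

has grade $k$. For $j\ne k$, the traces of $\Phi_j^\top C^\top C\Phi_k$ and $\Phi_j^\top(nL^2)\Phi_k$ are therefore $o(n)$. Regularity controls the tails of the Fourier series of $f$ and $g$, so in probability

$$\max|f-\langle f\rangle|=o(n),\qquad\max|g-\langle g\rangle|=o(1).\tag{22}$$

For $M=nL^2$ this gives $\mu\le\nu+o(1)$. The inequality $\nu\le\mu$ is immediate, and Part 1 follows.

*Step 3: optimality.* Let $\nu\le1-\varepsilon$. Since $f\le\kappa^4ng$, testing with the minimizer of $\langle g\rangle$ gives $v(\lambda)\le\kappa^4n+\lambda\nu$. Hence $n/\kappa^2\le\lambda_\star\le\kappa^4n/\varepsilon$.

Let $\Phi_\star$ be the response of $K_{\lambda_\star}$, with spectra $f_\star,g_\star$ and means $\bar f,\bar g$. By (10), $1-\bar g=\bar f/\lambda_\star\ge\varepsilon/\kappa^6$. Then (22) gives $\mathcal V(\Phi_\star)=\lambda_\star+o(n)$, and Theorem IV.1 gives the claim about $J(K_{\lambda_\star})$.

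It remains to bound $V$ from below. Let $\Phi$ be admissible with $\max g<1$, and put $N=C\Phi_\star/(1-\bar g)$. Completing squares gives

$$\frac f{1-g}\ge2\operatorname{Re}\operatorname{trace}(N^*C\Phi)-(1-g)\|N\|_F^2,\qquad g\ge2\operatorname{Re}\operatorname{trace}(\Phi_\star^*L^2\Phi)-g_\star .$$

By (22), $(1-\bar g)\|N\|_F^2=\lambda_\star+o(n)$ uniformly on the circle. Since $0<1-g\le1$, we obtain, uniformly in $\Phi$,

$$(1-\bar g)\,\mathcal V(\Phi)\ge2\operatorname{Re}\big\langle\operatorname{trace}\big(\Phi_\star^*(C^\top C+\lambda_\star L^2)\Phi\big)\big\rangle-\lambda_\star(1+\bar g)-o(n).$$

The response $\Phi_\star$ minimizes the quadratic form $\langle f\rangle+\lambda_\star\langle g\rangle$ on the affine space of admissible responses. By orthogonality, the real part above equals $v(\lambda_\star)=\lambda_\star$. Thus $\mathcal V(\Phi)\ge\lambda_\star-o(n)$, and $V=\lambda_\star+o(n)$. ∎
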